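\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb,latexsym,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\epsilon}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Monge-Amp\`ere constrained plate model]
{A short derivation of the Monge-Amp\`ere constrained model for prestrained plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewicka, Ochoa and Pakzad proved that the elastic energy of a weakly
prestrained plate of thickness $h$, divided by $h^{\gamma+2}$, converges
variationally to a bending energy with the constraint $\det\nabla^2v=f$.
We give a short proof, using only geometric rigidity on cube-like domains
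and textbook facts about Sobolev spaces. The constraint and the lower bound
come from two moments of the deformation across the thickness. The recovery
sequence comes from mollification at scale $h$, with no truncation and no
matching of isometries. This construction also enlarges the range of the
theorem from $1<\gamma<2$ to $2/3<\gamma<2$.
\end{abstract}

\maketitle

\section{Introduction and the main results}

This paper returns to the dimension reduction theorem of Lewicka, Ochoa and
Pakzad \cite{LOP}, in which a Monge-Amp\`ere equation appears as the
constraint on the limiting displacements of a prestrained film. Such films
model growing tissues and swelling gels; we refer to \cite{Lbook} for the
general theory. After recalling the setting, we present: (i) a direct proof
of compactness and of the lower bound, (ii) a construction of the recovery
sequence by convolution, valid in a wider range of scalings than in
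\cite{LOP}, and (iii) the resulting convergence of minimizers.

\subsection{The elastic energy and the growth tensors}

Let $\Omega\subset\R^2$ be a bounded, connected, open set with Lipschitz
boundary.\footnote{These standing assumptions are implicit in \cite{LOP},
where the Poincar\'e, Korn and rigidity inequalities are applied on $\Omega$.
Compactness fails without connectedness, since the components can be rotated
independently.} Fix smooth fields $S_g,B_g:\bar\Omega\to\R^{3\times3}$ and
an exponent $0<\gamma<2$. On the plate $\Omega^h=\Omega\times(-h/2,h/2)$,
with points $x=(x',x_3)$, consider the growth tensor:
\begin{equation}\label{Ah}
A^h(x',x_3)=\Id+h^\gamma S_g(x')+h^{\gamma/2}x_3B_g(x').
\end{equation}
All statements below concern sufficiently small $h>0$. The energy of a
deformation $u^h\in W^{1,2}(\Omega^h,\R^3)$ and the residual energy are:
$$I^h_W(u^h)=\frac1h\int_{\Omega^h}W\big(\nabla u^h(A^h)^{-1}\big)\,\mathrm{d}x,
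\qquad e_h=\inf I^h_W.$$
The Borel density $W:\R^{3\times3}\to[0,\infty)$ satisfies, for some $c>0$
and all $F\in\R^{3\times3}$, $R\in SO(3)$:
\begin{equation}\label{frame}
W(R)=0,\qquad W(RF)=W(F),\qquad W(F)\ge c\dist^2(F,SO(3)).
\end{equation}
We further assume that there are a quadratic form $\Q_3$ and a nondecreasing
$\omega:[0,\infty]\to[0,\infty]$, with $\omega(s)\to0$ as $s\to0$, such that:
\begin{equation}\label{Q3}
|W(\Id+F)-\Q_3(F)|\le\omega(|F|)|F|^2\qquad\forall F\in\R^{3\times3}.
\end{equation}

\subsection{The variational limit}

For $H\in\R^{2\times2}$, let $\Q_2(H)$ be the minimum of $\Q_3(F)$ over all
$F\in\R^{3\times 3}$ with $F_{2\times2}=H$. Set:
$$f=-\curl^T\curl\,(S_g)_{2\times2},\qquad
\mathcal A_f=\big\{v\in W^{2,2}(\Omega);~\det\nabla^2v=f\big\},$$
and define the limiting energy, equal to $+\infty$ outside of $\mathcal A_f$, by:
$$\mathcal I_f(v)=\frac1{12}\int_\Omega
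\Q_2\big(\nabla^2v+(\sym B_g)_{2\times2}\big)\qquad\forall v\in\mathcal A_f.$$
Assumptions (\ref{Ah})--(\ref{Q3}) are in force throughout.

\begin{theorem}\label{lower}
Let $0<\gamma<2$ and assume that $I^h_W(u^h)\le Ch^{\gamma+2}$. Then there
are $\bar R^h\in SO(3)$ and $c^h\in\R^3$ such that, along a subsequence,
the maps $y^h(x',t)=(\bar R^h)^Tu^h(x',ht)-c^h$ have the following properties:
\begin{itemize}
\item[(i)] $y^h\to x'$ in $W^{1,2}(\Omega^1,\R^3)$.
\item[(ii)] $\displaystyle V^h=h^{-\gamma/2}\int_{-1/2}^{1/2}\big(y^h(x',t)-x'\big)\dt\to ve_3$
in $W^{1,2}(\Omega,\R^3)$, where $v\in\mathcal A_f$.
\item[(iii)] $\displaystyle\liminf_{h\to0}h^{-(\gamma+2)}I^h_W(u^h)\ge\mathcal I_f(v)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{upper}
Let $\Omega$ be simply connected and let $2/3<\gamma<2$. For each
$v\in\mathcal A_f$ there are $u^h\in W^{1,2}(\Omega^h,\R^3)$ such that
$y^h(x',t)=u^h(x',ht)$ satisfy (i) and (ii) of Theorem \ref{lower} with this
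$v$, and:
$$\lim_{h\to0}h^{-(\gamma+2)}I^h_W(u^h)=\mathcal I_f(v).$$
\end{theorem}

\begin{theorem}\label{minimizers}
Let $\Omega$ be simply connected and let $2/3<\gamma<2$. Then
$h^{-(\gamma+2)}e_h$ converges to $\inf\mathcal I_f\in[0,\infty]$. Moreover:
\begin{itemize}
\item[(i)] The bound $e_h\le Ch^{\gamma+2}$ holds if and only if
$\mathcal A_f\ne\emptyset$. In that case, each sequence with:
\begin{equation}\label{almost}
I^h_W(u^h)-e_h=o(h^{\gamma+2})
\end{equation}
has a subsequence converging as in Theorem \ref{lower} to a minimizer of
$\mathcal I_f$. Conversely, each minimizer of $\mathcal I_f$ is the limit, as
in Theorem \ref{upper}, of a sequence obeying (\ref{almost}).
\item[(ii)] If $\curl\,(\sym B_g)_{2\times2}\not\equiv0$ or
$\det(\sym B_g)_{2\times2}\not\equiv f$, then $e_h\ge ch^{\gamma+2}$ for some $c>0$.
\end{itemize}
\end{theorem}

These are Theorems 1.1--1.3 of \cite{LOP}, where the last two are proved
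for $1<\gamma<2$. The one substantial result that we quote is the rigidity
estimate of Friesecke, James and M\"uller, on which the proof in \cite{LOP}
also rests. See \cite[Theorem 3.1]{FJMgeo}, and \cite[Theorem 5]{FJMhier}
for the uniformity of the constant.

\begin{theorem}\label{rigidity}
Let a Lipschitz domain $U\subset\R^3$ be the image of a cube, of any size,
under an $L$-bi-Lipschitz map. For each $u\in W^{1,2}(U,\R^3)$ there is
$R\in SO(3)$ such that:
$$\int_U|\nabla u-R|^2\le C_L\int_U\dist^2(\nabla u,SO(3)),$$
where $C_L$ depends only on $L$.
\end{theorem}

\subsection{Notation and two identities}

We put $\eps=h^{\gamma/2}$, so that $h\ll\eps\ll1$ and
$h^{\gamma+2}=\eps^2h^2$, and we write:
$$A^h_0=\Id+\eps^2S_g,\qquad F^h=\nabla u^h(A^h)^{-1}.$$
Fields on $\Omega^h$ are regarded as fields on $\Omega^1$ through $x_3=ht$,
but $\nabla u^h$ always denotes the gradient in the variables $(x',x_3)$.
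Integrals in $t$ are over $(-1/2,1/2)$. The norm $\|\cdot\|$ is that of
$L^2(\Omega^1)$, which is the $L^2(\Omega)$ norm on fields independent of
$t$. Constants $C$ do not depend on $h$, and $x'$ is identified with $(x',0)$.

The upper left $n\times m$ block of $F$ is $F_{n\times m}$, and
$H^*\in\R^{3\times3}$ is $H\in\R^{2\times2}$ completed by zeros. The curl of
a matrix field is taken row by row, and
$\curl^T\curl H=\partial_{11}H_{22}-\partial_{12}(H_{12}+H_{21})+\partial_{22}H_{11}$
is the curl of $\curl H$. This operator depends only on $\sym H$ and vanishes
on gradients. By differentiation for smooth $v$, and then by density, we have
in the sense of distributions:
\begin{equation}\label{det}
\curl^T\curl\,(\nabla v\otimes\nabla v)=-2\det\nabla^2v
\qquad\forall v\in W^{2,2}(\Omega).
\end{equation}

A matrix $F$ near $\Id$ is the product of a rotation and of
$\sqrt{\Id+2E}=\Id+E+\mathcal O(|E|^2)$, where $E=\frac12(F^TF-\Id)$. Hence
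$\dist(F,SO(3))=|E|+o(|E|)$ and:
\begin{equation}\label{Taylor}
W(F)=\Q_3(E)+o(|E|^2)\qquad\mbox{as }F\to\Id.
\end{equation}
Taking $F=\Id+sH$ and $s\to0$ gives $\Q_3(H)=\Q_3(\sym H)\ge c|\sym H|^2$.
Thus $\Q_2$ is a quadratic form with the same two properties. Minimizing the
strictly convex quadratic function $d\mapsto\Q_3(H+d\otimes e_3)$ defines a
linear map $\Lambda:\R^{3\times3}\to\R^3$ with:
\begin{equation}\label{Lambda}
\Q_3\big(H+\Lambda(H)\otimes e_3\big)=\Q_2(H_{2\times2})\qquad\forall H\in\R^{3\times3}.
\end{equation}

\subsection{Discussion and comparison with earlier work}

The scheme of the lower bound (local rotations, rescaled strain, lower
semicontinuity) is due to Friesecke, James and M\"uller
\cite{FJMgeo,FJMhier}, who derived the model with $S_g=B_g=0$. Its
implementation in \cite{LOP} imports two results: an approximation of $F^h$
by an $SO(3)$-valued Sobolev field \cite[Theorem 1.6]{LMP11}, and the fact
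that the tangential part of the limiting strain is affine in $x_3$. It also
uses Korn's inequality. We need none of the three. The local rotations are
patched linearly, by an estimate that appears in the same form in
\cite[Lemma 3.1]{CY}. Of the limiting strain we identify only the first
moment in $x_3$, which takes one integration by parts. First moments of the
displacement were already considered in \cite{FJMhier}.

The larger change is in the upper bound. Since $W$ has no growth condition
from above, $v$ has to be regularized, and this violates the constraint. Two
remedies have been used. One is Lusin truncation, which keeps the constraint
outside of a small set and requires separate estimates on that set
\cite[Section 3]{LOP}. The other is approximation by regular solutions of the
constraint, followed by matching to exact isometries. It reaches all
$0<\gamma<2$, but only in special cases, such as constant $f>0$ on
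star-shaped domains \cite[Theorem 1.5]{LOP}, \cite{LMP17}. A density theorem
is also behind the multilayer result of \cite{BS} on convex domains.

We simply accept the violation. Mollification at scale $h$ makes the strain
uniformly small, and the stretching that it creates is $o(\eps h)$ in $L^2$,
hence negligible. The closest precedent is the work of Jim\'enez Bola\~nos and
Lewicka \cite[Section 3.1]{JL}, who mollify $\mathcal C^{1,a}$ solutions of
equation (\ref{vK}) below and use a commutator estimate to bound the scaling
of $e_h$. Here the $W^{2,2}$ regularity gives the exact limit, and H\"older's
inequality replaces the commutator estimate.

The extension to $2/3<\gamma\le1$ is raised as an open problem in
\cite[Section 1.7]{LOP}, and we are not aware of an earlier solution. It needs
no additional step: the metric of $(x'+\eps^2w,\eps v)$ has no term of order
$\eps^3$, and none is created if the surface is thickened using its exact
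normal. Our director $b^h$ is an explicit approximation of the Cosserat vector
in \cite[Section 4]{LOP}. We make no claim about recovery for $\gamma\le2/3$,
and we do not revisit the matching and multiplicity results of \cite{LOP}.

\section{Two moments and the lower bound: A proof of Theorem \ref{lower}}

\begin{lemma}\label{rotations}
If $I^h_W(u^h)\le C\eps^2h^2$, then there are measurable $R^h:\Omega\to SO(3)$
and fields $\tilde R^h\in W^{1,2}(\Omega,\R^{3\times3})$ such that:
\begin{equation}\label{approx}
\|F^h-R^h\|+\|F^h-\tilde R^h\|+h\|\nabla\tilde R^h\|\le C\eps h.
\end{equation}
\end{lemma}

\begin{proof}
Let $\{z_j\}$ be a maximal $h$-separated subset of $\Omega$. Take a partition
of unity $\{\theta_j\}$ on $\Omega$, with $\theta_j\ge0$ vanishing outside of
$B(z_j,2h)$ and $|\nabla\theta_j|\le C/h$. Choose sets $U_j$, uniformly
bi-Lipschitz to a square of side $h$, with:
$$\Omega\cap B(z_j,2h)\subset U_j\subset\Omega\cap B(z_j,Ch).$$
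Away from $\partial\Omega$ these are squares, and near $\partial\Omega$ they
are preimages of squares under a chart flattening the boundary. Each point
belongs to at most $C$ of them.

Let $A_j=A^h_0(z_j)$. On $U_j^h=U_j\times(-h/2,h/2)$ we have
$|A^h-A_j|\le C\eps h$, and so:
$$|\nabla u^hA_j^{-1}-F^h|\le C\eps h|F^h|\le C\eps h\big(1+\dist(F^h,SO(3))\big).$$
Theorem \ref{rigidity} for the map $u^h\circ A_j^{-1}$ on $A_jU_j^h$, together
with (\ref{frame}), therefore gives $R_j\in SO(3)$ with:
$$\int_{U_j^h}|F^h-R_j|^2\le C\int_{U_j^h}\big(W(F^h)+\eps^2h^2\big).$$
Consequently, $g=\sum_j\chi_{U_j}|F^h-R_j|^2$ satisfies
$\int_{\Omega^1}g\le C\eps^2h^2$. Put $R^h(x')=R_j$ for the first $j$ with
$x'\in U_j$, and put $\tilde R^h=\sum_j\theta_jR_j$. Since:
$$F^h-\tilde R^h=\sum_j\theta_j(F^h-R_j),\qquad
\partial_i\tilde R^h=\sum_j(\partial_i\theta_j)(R_j-F^h),$$
the functions $|F^h-R^h|^2$, $|F^h-\tilde R^h|^2$ and
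$h^2|\nabla\tilde R^h|^2$ are all bounded by $Cg$.
\end{proof}

We now prove Theorem \ref{lower}. We start from a subsequence along which the
rescaled energies tend to their lower limit, and pass to further subsequences
as needed.

\medskip

{\bf 1.} Let $\bar R^h$ be a rotation nearest to $\fint_\Omega\tilde R^h$.
Multiplying $u^h$, $R^h$ and $\tilde R^h$ by $(\bar R^h)^T$ affects neither
the energy nor (\ref{approx}), so we may assume that $\bar R^h=\Id$. Then
$\mu^h=\fint_\Omega\tilde R^h$ is symmetric, by the first order condition
for the nearest rotation, and $|\mu^h-\Id|\le|\mu^h-R^h|$ in $\Omega$.
By (\ref{approx}) and the Poincar\'e inequality, $\|\tilde R^h-\mu^h\|$ and
$\|R^h-\mu^h\|$ are at most $C\eps$. Hence $(\tilde R^h-\Id)/\eps$ is bounded
in $W^{1,2}(\Omega)$, and it converges in $L^2$ to some
$D\in W^{1,2}(\Omega,\R^{3\times3})$ with symmetric mean. From (\ref{approx})
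and $\|A^h-\Id\|_{L^\infty}=o(\eps)$, we get:
\begin{equation}\label{D}
\frac{R^h-\Id}{\eps}\to D,\qquad\frac{\nabla u^h-\Id}{\eps}\to D
\qquad\mbox{in }L^2(\Omega^1).
\end{equation}
As $R^h$ takes values in $SO(3)$, there also holds:
\begin{equation}\label{D2}
\frac{\sym(R^h-\Id)}{\eps^2}=-\frac{(R^h-\Id)^T(R^h-\Id)}{2\eps^2}
\to-\frac12D^TD\qquad\mbox{in }L^1(\Omega).
\end{equation}
In particular $D$ is skew-symmetric, so its mean is zero.

Choose $c^h$ so that $\int_\Omega V^h=0$. Then (\ref{D}) and the Poincar\'e
inequality give (i), and they give $V^h\to V$ in $W^{1,2}$, where
$\nabla V=D_{3\times2}$ and $\int_\Omega V=0$. The relations
$\partial_1V_1=\partial_2V_2=0$ and $\partial_2V_1=-\partial_1V_2=D_{12}$
imply $\nabla D_{12}=0$. Thus $D_{12}=0$ and $V=ve_3$, with:
\begin{equation}\label{Dv}
v\in W^{2,2}(\Omega),\qquad(D_{13},D_{23})=-\nabla v,\qquad
(D^TD)_{2\times2}=\nabla v\otimes\nabla v.
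\end{equation}

\medskip

{\bf 2.} By (\ref{approx}), the strains $P^h=\big((R^h)^TF^h-\Id\big)/(\eps h)$
converge weakly in $L^2(\Omega^1)$ to some $P$. Their definition reads:
\begin{equation}\label{key}
\nabla u^h=R^hA_0^h+\eps hZ^h,\qquad\mbox{where }
Z^h=R^h(tB_g+P^hA^h)\rightharpoonup tB_g+P\quad\mbox{in }L^2(\Omega^1).
\end{equation}
The weak convergence holds because $R^h$ and $A^h$ are bounded and tend to
$\Id$ in measure. We integrate (\ref{key}) against $1$ and against $t$, noting
that $R^hA_0^h$ does not depend on $t$.

The first integration gives, by (\ref{D2}), (\ref{Dv}) and $h/\eps\to0$:
\begin{align*}
\frac1\eps\sym(\nabla V^h)_{2\times2}
&=\sym\Big(\frac{R^h-\Id}{\eps^2}+R^hS_g+\frac h\eps\int Z^h\dt\Big)_{2\times2}\\
&\to(\sym S_g)_{2\times2}-\frac12\nabla v\otimes\nabla v\qquad\mbox{in }L^1(\Omega).
\end{align*}
The left hand side is annihilated by $\curl^T\curl$, and hence so is its
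limit. By (\ref{det}) this means that $\det\nabla^2v=f$, which completes (ii).

For the second, let $\zeta^h=\frac1{\eps h}\int t\,(y^h_1,y^h_2)\dt$. Then:
$$\nabla\zeta^h=\int tZ^h_{2\times2}\dt\rightharpoonup
\frac1{12}(B_g)_{2\times2}+\int tP_{2\times2}\dt\qquad\mbox{in }L^2(\Omega).$$
On the other hand, integrating by parts in $t$ and using (\ref{D}), (\ref{Dv}):
$$\zeta^h=\int\frac{1-4t^2}{8}\,\frac{(\partial_3u^h_1,\partial_3u^h_2)}{\eps}\dt
\to-\frac1{12}\nabla v\qquad\mbox{in }L^2(\Omega).$$
Comparing the two limits, we find:
\begin{equation}\label{moment}
\int tP_{2\times2}\dt=-\frac1{12}\big(\nabla^2v+(B_g)_{2\times2}\big).
\end{equation}

\medskip

{\bf 3.} Let $\chi^h$ be the indicator of $\{h|P^h|\le1\}$. Since
$\chi^h\to1$ in measure, we have $\chi^hP^h\rightharpoonup P$. By
(\ref{frame}) and (\ref{Q3}):
$$\frac{W(F^h)}{\eps^2h^2}=\frac{W(\Id+\eps hP^h)}{\eps^2h^2}
\ge\Q_3(\chi^hP^h)-\omega(\eps)|P^h|^2.$$
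We now use the convexity of $\Q_3$, the definition of $\Q_2$, the
Cauchy-Schwarz inequality in $t$ with $\int t^2\dt=1/12$, and (\ref{moment}):
$$\liminf_{h\to0}\frac{I^h_W(u^h)}{\eps^2h^2}\ge\int_{\Omega^1}\Q_2(P_{2\times2})
\ge12\int_\Omega\Q_2\Big(\int tP_{2\times2}\dt\Big)=\mathcal I_f(v).$$
This is (iii). \qed

\section{Recovery by mollification: Proofs of Theorems \ref{upper} and \ref{minimizers}}

In this section $\Omega$ is simply connected and $2/3<\gamma<2$. The lower
bound on $\gamma$ says exactly that:
$$\sigma=\eps h^{-1/3}\to0.$$
We first deform the midplate.

\begin{lemma}\label{surface}
For each $v\in\mathcal A_f$ there are $\phi^h\in\mathcal C^\infty(\bar\Omega,\R^3)$
such that:
\begin{itemize}
\item[(a)] $(\phi^h-x')/\eps\to ve_3$ in $W^{2,2}(\Omega,\R^3)$,
\item[(b)] $\|\nabla\phi^h-\Id_{3\times2}\|_{L^\infty}+h\|\nabla^2\phi^h\|_{L^\infty}\to0$,
\item[(c)] $\big\|(\nabla\phi^h)^T\nabla\phi^h-\Id_2-2\eps^2(\sym S_g)_{2\times2}\big\|=o(\eps h)$.
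\end{itemize}
\end{lemma}

\begin{proof}
Since $\nabla v\in L^q$ for all $q<\infty$, the field
$\Sigma=(\sym S_g)_{2\times2}-\frac12\nabla v\otimes\nabla v$ belongs to
$W^{1,3/2}(\Omega)$. By (\ref{det}), the vector field $\curl\Sigma$ is
curl-free, so it equals $\nabla\theta$ for some $\theta\in W^{1,3/2}(\Omega)$.
The rows of $\Sigma+\theta(e_2\otimes e_1-e_1\otimes e_2)$ are then curl-free,
so this matrix field equals $\nabla w$ for some $w\in W^{2,3/2}(\Omega,\R^2)$.
Thus:
\begin{equation}\label{vK}
\sym\nabla w+\frac12\nabla v\otimes\nabla v=(\sym S_g)_{2\times2}\qquad\mbox{in }\Omega.
\end{equation}

Extend $v$ and $w$ to compactly supported maps of the same regularity on
$\R^2$. Then $\nabla w\in L^6$ and $\nabla v\in L^6\cap L^{12}$. Denote by
$g_h$ the standard mollification of $g$ at scale $h$, and define:
$$\phi^h=\big(x'+\eps^2w_h,\ \eps v_h\big).$$
Young's inequality $\|g_h\|_{L^q}\le Ch^{2/q-2/p}\|g\|_{L^p}$, for $p\le q$, gives:
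$$\|w_h\|_{W^{2,2}}+\|\nabla w_h\|_{L^\infty}+\|\nabla v_h\|_{L^\infty}
+h\|\nabla^2w_h\|_{L^\infty}+h\|\nabla^2v_h\|_{L^\infty}\le Ch^{-1/3}.$$
As $\sigma\to0$ and $v_h\to v$ in $W^{2,2}$, both (a) and (b) follow.

By (\ref{vK}), the matrix field in (c) equals
$2\eps^2s^h+\eps^4(\nabla w_h)^T\nabla w_h$, where:
$$s^h=\sym(\nabla w_h-\nabla w)+\frac12\big(\nabla v_h\otimes\nabla v_h-\nabla v\otimes\nabla v\big).$$
The fields $s^h$ are bounded in $L^6$. Since
$\|g_h-g\|_{L^p}\le Ch\|\nabla g\|_{L^p}$, we also have:
$$\|s^h\|_{L^{3/2}}\le\|\nabla w_h-\nabla w\|_{L^{3/2}}
+\|\nabla v_h-\nabla v\|_{L^2}\|\nabla v\|_{L^6}\le Ch.$$
H\"older's inequality now yields
$\|s^h\|\le\|s^h\|_{L^{3/2}}^{2/3}\|s^h\|_{L^6}^{1/3}\le Ch^{2/3}$. Since
$\nabla w_h$ is bounded in $L^4$, the norm in (c) is at most
$C(\eps^2h^{2/3}+\eps^4)=C\eps h(\sigma+\sigma^3)$.
\end{proof}

To prove Theorem \ref{upper}, we extend $\phi^h$ across the thickness.

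\medskip

{\bf 1.} Let $N^h=\partial_1\phi^h\times\partial_2\phi^h/|\partial_1\phi^h\times\partial_2\phi^h|$
and $M^h=[\partial_1\phi^h,\partial_2\phi^h,N^h]$. By (b), $M^h\to\Id$
uniformly and $|\nabla M^h|\le C|\nabla^2\phi^h|$. Differentiating
$N^h\cdot\partial_j\phi^h=0$ and $|N^h|=1$, we get:
$$(M^h)^T\partial_iN^h=-\big(N^h\cdot\partial_{i1}\phi^h,\ N^h\cdot\partial_{i2}\phi^h,\ 0\big),
\qquad i=1,2.$$
Hence (a) implies that $\partial_iN^h/\eps\to-(\partial_i\nabla v,0)$ in $L^2(\Omega)$.

Let $l=\big((S_g)_{13}+(S_g)_{31},\,(S_g)_{23}+(S_g)_{32},\,(S_g)_{33}\big)$,
so that $\sym S_g=(\sym S_g)_{2\times2}^*+\sym(l\otimes e_3)$, and define:
$$b^h=N^h+\eps^2M^hl,\qquad
T^h=[\partial_1\phi^h,\partial_2\phi^h,b^h]=M^h(\Id+\eps^2l\otimes e_3).$$
By (c), $(M^h)^TM^h=\Id+2\eps^2(\sym S_g)^*_{2\times2}+o(\eps h)$ in $L^2$.
Since $\eps^4=o(\eps h)$, both $(T^h)^TT^h$ and $(A_0^h)^TA_0^h$ equal
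$\Id+2\eps^2\sym S_g+o(\eps h)$ in $L^2$. Therefore:
\begin{equation}\label{mid}
\big\|(T^h)^TT^h-(A_0^h)^TA_0^h\big\|=o(\eps h).
\end{equation}

\medskip

{\bf 2.} With $\Lambda$ as in (\ref{Lambda}), put
$d=\Lambda\big(-(\nabla^2v)^*-B_g\big)\in L^2(\Omega,\R^3)$. Take smooth
$d^h\to d$ in $L^2$, converging so slowly that $h\|d^h\|_{W^{1,\infty}}\to0$.
The recovery sequence is:
$$u^h(x',x_3)=\phi^h(x')+x_3b^h(x')+\frac{\eps x_3^2}{2}d^h(x').$$
Its gradient has the form $\nabla u^h=T^h+\eps x_3K^h$, where by Step 1:
$$K^h=\Big[\frac1\eps\nabla b^h+\frac{x_3}2\nabla d^h,\ d^h\Big]
\to K=-(\nabla^2v)^*+d\otimes e_3\qquad\mbox{in }L^2(\Omega^1).$$
Moreover, $|\eps x_3K^h|\le Ch\big(|\nabla^2\phi^h|+\eps^2+\eps\|d^h\|_{W^{1,\infty}}\big)$,
so that $\nabla u^h\to\Id$ and $F^h\to\Id$ uniformly, by (b). The convergences
(i) and (ii) follow from this and from (a), because
$V^h=(\phi^h-x')/\eps+h^2d^h/24$.

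\medskip

{\bf 3.} Let $E^h=\frac12\big((F^h)^TF^h-\Id\big)$. Since
$A^h=A_0^h+\eps x_3B_g$, we have the exact identity:
\begin{align*}
2(A^h)^TE^hA^h={}&(T^h)^TT^h-(A_0^h)^TA_0^h\\
&+\eps ht\Big((T^h)^TK^h+(K^h)^T\nabla u^h-(A_0^h)^TB_g-B_g^TA^h\Big).
\end{align*}
The fields $T^h$, $\nabla u^h$, $A_0^h$ and $A^h$ tend to $\Id$ uniformly.
In view of (\ref{mid}), it follows that:
$$\frac{E^h}{\eps h}\to t\sym(K-B_g)\qquad\mbox{in }L^2(\Omega^1).$$
As $F^h\to\Id$ uniformly, (\ref{Taylor}) and (\ref{Lambda}) give:
$$\lim_{h\to0}\frac{I^h_W(u^h)}{\eps^2h^2}=\int_{\Omega^1}t^2\Q_3(K-B_g)
=\frac1{12}\int_\Omega\Q_2\big(\nabla^2v+(B_g)_{2\times2}\big)=\mathcal I_f(v).$$
The proof of Theorem \ref{upper} is complete. \qed

\medskip

\begin{proof}[Proof of Theorem \ref{minimizers}]
Let $m=\inf\mathcal I_f$, which is finite exactly when
$\mathcal A_f\neq\emptyset$. Theorem \ref{upper} gives
$\limsup h^{-(\gamma+2)}e_h\le m$. If $m'=\liminf h^{-(\gamma+2)}e_h$ is
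finite, apply Theorem \ref{lower} to deformations obeying (\ref{almost}),
along a subsequence realizing $m'$. We obtain $v$ with
$m\le\mathcal I_f(v)\le m'$. Hence $h^{-(\gamma+2)}e_h\to m$ in all cases,
and $m$ is attained when finite.

For finite $m$, condition (\ref{almost}) says that
$h^{-(\gamma+2)}I^h_W(u^h)\to m$, so (i) follows from Theorems \ref{lower} and
\ref{upper}. If $m=0$, then a minimizer $v\in\mathcal A_f$ satisfies
$(\sym B_g)_{2\times2}=-\nabla^2v$. This field is curl-free and has
determinant $f$. Thus $m>0$ under the assumption of (ii), which proves (ii).
\end{proof}

\end{document}
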